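\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Esh}{\EE_\mathrm{sh}}
\newcommand{\Dsh}{\RR_\mathrm{sh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp uniqueness conditions for rate-independent crawlers\\ with nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

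\begin{document}
\maketitle

\begin{abstract}
We extend Gidoni's well-posedness theorem for rate-independent soft crawlers from quadratic to uniformly convex energies, and we find the exact regularity that uniqueness requires. A modulus of continuity $\omega$ for the Hessian of the energy guarantees uniqueness of the shape if and only if $\int_0^1\mathrm{d}r/\omega(r)=+\infty$. In particular, uniqueness fails for uniformly convex energies of class $C^{2,\alpha}$, for every $\alpha<1$, already with two shape variables and time-independent friction.

Less is needed for Coulomb friction on a line. With finitely many contact points, $C^2$ energies give uniqueness, while $C^{1,1}$ energies do not. For networks of springs and for elastic rods, differentiability and strict convexity suffice, by a comparison principle which also yields the asymptotic velocity of a periodic gait.
\end{abstract}

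\section{Introduction}

A mechanical system is rate-independent when the speed at which it is driven has no effect on the path that it follows. Slow motion against dry friction is the basic example. It is governed by the force balance
\begin{equation}\label{eq:RIS}
0\in\partial\RR(t,\dot x(t))+D_x\EE(t,x(t)),
\end{equation}
where $\EE$ is the stored energy and the dissipation potential $\RR(t,\cdot)$ is convex and positively homogeneous of degree one.

Gidoni \cite{Gid} used \eqref{eq:RIS} to describe soft crawlers. The energy of a crawler does not change under translations, so the classical theory does not determine its position. The main results of that paper, \cite[Theorems 2.2 and 4.3]{Gid}, give existence and uniqueness under two structural hypotheses: the energy is a \emph{quadratic} function of the shape, and every change of shape has a unique translation of least dissipation.

Soft bodies seldom obey Hooke's law, and one would like to replace ``quadratic'' by ``uniformly convex''. This paper determines how far that is possible. The table summarizes the answer for the uniqueness of the shape.
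\begin{center}\small
\begin{tabular}{lll}
\toprule
Model & Sufficient & Not sufficient\\
\midrule
General dissipation potential & Hessian with an Osgood modulus & any other modulus\\
Finitely many contacts on a line & $C^2$ energy & $C^{1,1}$ energy\\
Springs or a rod on a line & $C^1$ strictly convex potentials & \\
\bottomrule
\end{tabular}
\end{center}

In Section \ref{sec:theory} we prove well-posedness in Hilbert spaces under the Osgood condition (Theorem \ref{th:main}). The data need only be absolutely continuous in time, the potential $\RR$ may take the value $+\infty$, and the hypothesis on translations is replaced by a necessary and sufficient one. Section \ref{sec:counter} contains the main contribution, Theorem \ref{th:sharp}: for \emph{every} modulus that violates the Osgood condition, uniqueness can fail in each shape dimension $n\geq2$. For $n\geq3$, and for H\"older moduli also for $n=2$, this happens with time-independent friction. Section \ref{sec:line} treats the discrete and continuous rectilinear models of \cite{Gid} with nonlinear elasticity (Theorems \ref{th:discrete} and \ref{th:comparison}).

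\paragraph{Convex energies: earlier results}
For coercive, uniformly convex energies, uniqueness was proved by Mielke and Theil \cite{MT} when the energy is of class $C^3$, or when the stable sets are convex. For smooth energies the theory was extended to state-dependent dissipation by Mielke and Rossi \cite{MR}, and to discontinuous inputs by Krej\v{c}\'{\i} and Liero \cite{KL}. Heida and Mielke \cite{HM} treated time-dependent dissipation, and their uniqueness theorem for quadratic energies is the one used in \cite{Gid}. Existence with a nonlinear strongly monotone operator goes back to the degenerate sweeping processes of Kunze and Monteiro Marques \cite{KM}. The work on crawlers closest to ours is by Gidoni and Riva \cite{GR}. In finite dimension they obtain existence for uniformly convex energies, absolutely continuous data and velocity constraints. Their uniqueness statements require more structure, such as a quadratic or a $C^3$ energy.

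The smoothness arguments in these papers use a Lipschitz continuous Hessian. Our proof that the Osgood condition suffices is a modest refinement of the estimate of \cite{MT,MR}. To our knowledge it was not known whether any such smoothness is necessary. Brokate, Krej\v{c}\'{\i} and Schnabel \cite{BKS} gave a sharp example of non-uniqueness for a related problem, in which the convex constraint depends on the state. In our examples friction does not depend on the state, and the energy is quadratic in all variables but one.

\paragraph{Friction on a line}
Section \ref{sec:line} adapts two ideas from other fields. The Lyapunov function in Theorem \ref{th:discrete} is modelled on those used for polyhedral Skorokhod problems \cite{DI,KV}. The comparison principle is a rate-independent analogue of Middleton's no-passing rule \cite{Mid}. For discrete crawlers with linear springs, the asymptotic velocity of a gait was obtained by Colombo, Gidoni and Vilches \cite{CGV}. They also prove convergence to a running-periodic motion, a question we do not address.

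\section{Crawling with nonlinear elasticity}\label{sec:theory}

\subsection{The abstract model}

We use the framework of \cite{Gid}. Displacements and shapes form Hilbert spaces $X$ and $Z$, and net translations form $Y=\R^d$. Continuous linear maps $\sigma\colon X\to Z$ and $\pi\colon X\to Y$ define an isomorphism $X\to Z\times Y$, with inverse $\chi$. The energy is $\EE(t,x)=\Esh(t,\sigma x)$, where $\Esh(t,\cdot)$ is of class $C^1$, and we write $F=D_z\Esh$.

We fix $m,L>0$ and a non-negative $\rho\in L^1(0,T)$, and put $\rho[s,t]=\abs{\int_s^t\rho}$. In this section we assume the following, for all values of the variables.
\begin{itemize}
\item[(E1)] $\scal{F(t,z)-F(t,z')}{z-z'}\geq m\norm{z-z'}^2$.
\item[(E2)] $\norm{F(t,z)-F(s,z')}\leq L\norm{z-z'}+(1+\norm z)\rho[s,t]$.
\item[(R1)] $\RR(t,\cdot)\colon X\to[0,+\infty]$ is convex, lower semicontinuous and positively homogeneous of degree one, with $\RR(t,0)=0$. Moreover $\RR(t,u)>0$ if $u\neq0$ and $\sigma u=0$.
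\item[(R2)] $\RR(t,u)\leq(1+\rho[s,t])\,\RR(s,u)+\rho[s,t]\,\norm u$.
\end{itemize}
Thus $\RR(t,\cdot)$ is the support function of $C(t):=\partial\RR(t,0)\subset X^*$. A \emph{solution} is an absolutely continuous curve $x\colon[0,T]\to X$ that satisfies \eqref{eq:RIS} almost everywhere. With $\xi(t)=-D_x\EE(t,x(t))$, this means
\begin{equation}\label{eq:two}
\xi(t)\in C(t)\qquad\text{and}\qquad\RR(t,\dot x(t))=\scal{\xi(t)}{\dot x(t)}
\end{equation}
for almost every $t$. By (R2) and continuity, the first condition then holds for every $t$. An initial point $x_0$ is \emph{admissible} if $-D_x\EE(0,x_0)\in C(0)$.

\subsection{Existence and uniqueness}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,+\infty)$ that vanishes exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1\mathrm{d}r/\omega(r)=+\infty$. We consider three further conditions.
\begin{itemize}
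\item[(O)] $F(t,\cdot)$ is Fr\'echet differentiable, and for each ball of $Z$ there is an Osgood modulus $\omega$ such that, for $z,z'$ in that ball and all $s,t$,
\begin{gather*}
\norm{D_zF(t,z)-D_zF(t,z')}\leq\omega(\norm{z-z'}),\\
\norm{F(t,z)-F(t,z')-F(s,z)+F(s,z')}\leq\rho[s,t]\,\omega(\norm{z-z'}).
\end{gather*}
\item[(K)] For each $t$, the bounded subsets of $C(t)$ are relatively compact in $X^*$.
\item[($\diamond$)] For almost every $t$ and every $w\in Z$, the function $\RR(t,\chi(w,\cdot))$ has a unique minimum point, unless it is identically $+\infty$.
\end{itemize}
For energies $W(z)-\scal{\ell(t)}z$ or $W(z-\ell(t))$, with $\norm{\dot\ell}\leq\rho$, condition (O) holds as soon as $D^2W$ has an Osgood modulus on bounded sets. Condition ($\diamond$) is the uniqueness hypothesis of \cite{Gid}.

\begin{theorem}\label{th:main}
Assume \textup{(E1), (E2), (R1), (R2)}, and let $x_0$ be admissible.
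\begin{itemize}
\item[\textup{(i)}] If \textup{(O)} or \textup{(K)} holds, there is a solution with $x(0)=x_0$ and $\norm{\dot x}\leq c(1+\rho)$ almost everywhere, for some constant $c$.
\item[\textup{(ii)}] If \textup{(O)} holds, all solutions starting at $x_0$ have the same shape $z=\sigma x$.
\item[\textup{(iii)}] A solution is the only one with its initial point and its shape $z$ if and only if $\RR(t,\chi(\dot z(t),\cdot))$ has a unique minimum point for almost every $t$.
\end{itemize}
In particular, under \textup{(O)} and \textup{($\diamond$)} there is exactly one solution starting at $x_0$, and it is Lipschitz continuous if $\rho$ is bounded.
\end{theorem}

\begin{proof}
The change of time $t\mapsto t+\int_0^t\rho$ and its inverse are increasing and absolutely continuous. By rate-independence they map solutions to solutions. We may therefore assume $\rho\equiv1$ and look for a Lipschitz solution. The letter $c$ denotes various constants depending only on the data.

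By (R1) and (R2), $\RR$ is lower semicontinuous on $[0,T]\times X$. We claim that
\begin{equation}\label{eq:coerc}
\norm u\leq c\,\bigl(\RR(t,u)+\norm{\sigma u}\bigr)\qquad\text{for all $t,u$.}
\end{equation}
Otherwise there are times $t_j$ and unit vectors $u_j$ with $\RR(t_j,u_j)+\norm{\sigma u_j}\to0$. Since $Y$ has finite dimension, a subsequence of $(t_j,u_j)$ converges to some $(t,u)$. Then $\norm u=1$, $\sigma u=0$ and $\RR(t,u)=0$, against (R1).

Take $\tau=T/n$ and $t_k=k\tau$. Starting from $x_0$, let $x_k$ minimize
\[
x\mapsto\EE(t_k,x)+\RR(t_k,x-x_{k-1}).
\]
This functional is proper, convex and lower semicontinuous, and it is coercive by (E1) and \eqref{eq:coerc}. The forces $\xi_k=-D_x\EE(t_k,x_k)$ satisfy
\begin{equation}\label{eq:discrete}
\xi_k\in C(t_k),\qquad\RR(t_k,x_k-x_{k-1})=\scal{\xi_k}{x_k-x_{k-1}},
\end{equation}
and $\xi_0\in C(0)$ by admissibility. Let $x^\tau$ be the piecewise affine interpolant, put $z^\tau=\sigma x^\tau$, and put $\xi^\tau=\xi_k$ on $(t_{k-1},t_k]$. We need two lemmas, which are proved after the theorem.

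\begin{lemma}\label{lem:apriori}
For small $\tau$ we have $\norm{\dot x^\tau}\leq c$.
\end{lemma}

\begin{lemma}\label{lem:osgood}
Assume \textup{(O)}. Let $z,\tilde z$ be absolutely continuous curves with $z(0)=\tilde z(0)$, lying in a ball with modulus $\omega$. Let $\eps>0$, and suppose that $\scal{F(t,z)-F(t,\tilde z)}{\dot z-\dot{\tilde z}}\leq\eps$ almost everywhere. Then, for every $t$,
\[
\int_{\sqrt{(2T+1)\eps/m}}^{\norm{z(t)-\tilde z(t)}}\frac{\mathrm{d}r}{\omega(r)}\leq\frac1{2m}\int_0^T\bigl(1+\norm{\dot z}+\norm{\dot{\tilde z}}\bigr)\dd s .
\]
\end{lemma}

The shapes of two solutions starting at $x_0$ satisfy the hypothesis of Lemma \ref{lem:osgood} for every $\eps>0$, because $\partial\RR(t,\cdot)$ is monotone. Letting $\eps\to0$ proves (ii).

We turn to (i). By Lemma \ref{lem:apriori}, $\xi^\tau$ is bounded and $\norm{\xi^\tau(t)+D_x\EE(t,x^\tau(t))}\leq c\tau$. By \eqref{eq:discrete} and (R2),
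\begin{gather}
\scal{\xi^\tau(t)}u\leq(1+\tau)\RR(t,u)+\tau\norm u\qquad\text{for all $u\in X$},\label{eq:ap1}\\
\RR(s,\dot x^\tau(t))\leq\scal{\xi^\tau(t)}{\dot x^\tau(t)}+c(\tau+\abs{t-s})\qquad\text{for all $s$}.\label{eq:ap2}
\end{gather}
Suppose that (O) holds, and take a second step $\tau'$. We have $\xi^{\tau'}(t)\in C(s)$ for some $s$ with $\abs{t-s}\leq\tau'$, so \eqref{eq:ap2} gives $\scal{\xi^{\tau'}-\xi^\tau}{\dot x^\tau}\leq c(\tau+\tau')$. Adding the symmetric inequality, we obtain
\[
\scal{F(t,z^\tau)-F(t,z^{\tau'})}{\dot z^\tau-\dot z^{\tau'}}\leq c(\tau+\tau').
\]
By Lemma \ref{lem:osgood}, $z^\tau$ is a Cauchy sequence in the uniform norm.

Suppose instead that (K) holds. By \eqref{eq:ap1}, the bounded sequence $\xi^\tau(t)$ lies within distance $\tau$ of $(1+\tau)C(t)$, so it is relatively compact for each $t$. The same is then true of $F(t,z^\tau(t))$ and, by (E1), of $z^\tau(t)$.

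In both cases, since $Y$ has finite dimension, Ascoli's theorem gives a subsequence of $x^\tau$ that converges uniformly to a Lipschitz curve $x$. Along it, $\dot x^\tau\rightharpoonup\dot x$ in $L^2$, and $\xi^\tau\to\xi=-D_x\EE(\cdot,x)$ uniformly. From \eqref{eq:ap1} we get $\xi(t)\in C(t)$. The convex functional $u\mapsto\int_0^T\RR(t,u(t))\dd t$ is lower semicontinuous on $L^2$ by Fatou's lemma, hence weakly lower semicontinuous. So \eqref{eq:ap2} with $s=t$ gives
\[
\int_0^T\bigl(\RR(t,\dot x)-\scal\xi{\dot x}\bigr)\dd t\leq0 .
\]
The integrand is non-negative, and \eqref{eq:two} follows.

Finally we prove (iii). Let $x=\chi(z,y)$ be a solution. Since $\scal{\xi(t)}u$ depends only on $\sigma u$, conditions \eqref{eq:two} show that, for almost every $t$, the set of minimum points of $\RR(t,\chi(\dot z(t),\cdot))$ is
\[
V(t)=\bigl\{v\in Y:\RR(t,\chi(\dot z(t),v))\leq-\scal{F(t,z(t))}{\dot z(t)}\bigr\}.
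\]
They also show that $\chi(z,\tilde y)$ is a solution exactly when $\tilde y$ is absolutely continuous and $\dot{\tilde y}\in V$ almost everywhere. This proves sufficiency. Conversely, $V(t)\setminus\{\dot y(t)\}$ has a measurable graph. By the projection and selection theorems \cite[Theorems III.22 and III.23]{CV}, it is non-empty on a measurable set $S$ and has a measurable selection $v$ there. Put $v=\dot y$ outside $S$. By \eqref{eq:coerc}, $v$ is integrable. If $S$ has positive measure, $\tilde y(t)=y(0)+\int_0^tv$ gives a second solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Write $u=x_k-x_{k-1}$ and $z_k=\sigma x_k$. By \eqref{eq:discrete}, (E2) and \eqref{eq:coerc},
\begin{equation}\label{eq:step}
\RR(t_k,u)+\norm u\leq c(1+\norm{z_k})\norm{\sigma u}.
\end{equation}
By (E1), (E2), \eqref{eq:discrete} and (R2),
\begin{align*}
m\norm{\sigma u}^2-\tau(1+\norm{z_k})\norm{\sigma u}&\leq\scal{\xi_{k-1}-\xi_k}u\\
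&\leq\RR(t_{k-1},u)-\RR(t_k,u)\leq\tau\bigl(\RR(t_k,u)+\norm u\bigr).
\end{align*}
Hence $\norm{z_k-z_{k-1}}\leq c\tau(1+\norm{z_k})$. For small $\tau$ this gives $1+\norm{z_k}\leq(1-c\tau)^{-k}(1+\norm{z_0})$, which is bounded. Now \eqref{eq:step} gives $\norm u\leq c\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osgood}]
Put $\delta=z-\tilde z$ and $\Phi=F(t,z)-F(t,\tilde z)$. Following \cite{MT,MR}, we consider the absolutely continuous function $\gamma=\scal\Phi\delta\geq m\norm\delta^2$. By the second inequality in (O), the explicit dependence of $F$ on time contributes at most $\norm\delta\,\omega(\norm\delta)$ to $\dot\gamma$. Since $D_zF$ is symmetric, almost everywhere
\[
\dot\gamma\leq\norm\delta\,\omega(\norm\delta)+2\scal\Phi{\dot\delta}+\scal{D_zF(t,z)\delta-\Phi}{\dot z}-\scal{D_zF(t,\tilde z)\delta-\Phi}{\dot{\tilde z}} .
\]
The first inequality in (O) now gives $\dot\gamma\leq2\eps+g\norm\delta\,\omega(\norm\delta)$, where $g=1+\norm{\dot z}+\norm{\dot{\tilde z}}$. Define $U>0$ by $mU^2=\gamma+2\eps(T-t)+\eps$. Then $U\geq\norm\delta$ and $\dot U\leq g\,\omega(U)/(2m)$. We divide by $\omega(U)$ and integrate.
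\end{proof}

\begin{remark}[Quadratic energies]
Theorem \ref{th:main} contains \cite[Theorems 2.2 and 4.3]{Gid}. A coercive quadratic shape energy with an absolutely continuous load satisfies (E1), (E2) and (O). In the first of those theorems (R2) is trivial, and the last part of (R1) is the uniqueness hypothesis for $w=0$. In the second, (R1) and (R2) follow from the regularity hypothesis ($\diamond\diamond$) of \cite{Gid}.
\end{remark}

\section{Nonlinear elasticity: counterexamples}\label{sec:counter}

We now show that the Osgood condition cannot be weakened. We work in $Z=\R^n=\R\times\R^{n-1}$, with points $z=(s,p)$, and consider the problem
\begin{equation}\label{eq:shape}
0\in\partial\Dsh(t,\dot z)+DW(z)-\ell(t),\quad z(0)=0,\qquad\text{where } W(s,p)=w(s)+\tfrac12\abs p^2 .
\end{equation}
If $\Dsh(t,\cdot)$ is the support function of a compact convex set $C(t)$, the inclusion says that $\zeta:=\ell-DW(z)$ lies in $C(t)$ and $\dot z$ lies in the normal cone $\NN_{C(t)}(\zeta)$.

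\begin{theorem}\label{th:sharp}
Let $\omega$ be a modulus with $\int_0^1\mathrm{d}r/\omega(r)<+\infty$. Then there exist
\begin{itemize}
\item a function $w\in C^2(\R)$ with $1\leq w''\leq2$ and $\abs{w''(s)-w''(s')}\leq\omega(\abs{s-s'})$,
\item a Lipschitz load $\ell\colon[0,T]\to\R^n$, for some $T>0$,
\item norms $\Dsh(t,\cdot)$ with $\frac12\abs u\leq\Dsh(t,u)\leq2\abs u$ and $\abs{\Dsh(t,u)-\Dsh(t',u)}\leq\abs{t-t'}\abs u$,
\end{itemize}
such that \eqref{eq:shape} has two distinct Lipschitz solutions. This can be achieved in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $n=2$;
\item[\textup{(b)}] $n=3$, with $\Dsh$ independent of time;
\item[\textup{(c)}] $n=2$, with $\Dsh$ independent of time, if $\omega(r)=r^\alpha$ and $0<\alpha<1$.
\end{itemize}
\end{theorem}

The mechanism is the following. When two nearby states slide with their forces on the same flat face of $C$, their difference is projected along the normal of that face. If the Hessian is constant, these projections are orthogonal in the energy norm, and passing to a neighbouring face causes a loss of second order in the angle. If we run through a fan of faces with one stiffness and come back with a slightly different one, there is also a gain of first order. When the Osgood condition fails, a path of finite length can accumulate an infinite gain.

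\begin{proof}
We call \emph{push} a tuple $(C,q,\nu,h,\lambda)$, where $C\subset\R^n$ is compact and convex, $h,\lambda>0$, the vector $\nu=(\beta,f)$ has \emph{slope} $\beta\in[0,1]$ and $\abs f=1$, and
\begin{equation}\label{eq:flat}
C\cap B(q,3h)=\{\zeta\in B(q,3h):(\zeta-q)\cdot\nu\leq0\}.
\end{equation}
It describes sliding by $\lambda\nu$ under the force $q$. The dynamics is contained in the next lemma, proved after the theorem. We write $d_H$ for the Hausdorff distance.

\begin{lemma}\label{lem:push}
Let $w\in C^{1,1}(\R)$ satisfy $1\leq w''\leq16$. Let $(C_i,q_i,\nu_i,h_i,\lambda_i)$ be pushes, indexed by the integers $i\leq0$, such that $f_{i+1}=f_i$ unless $\beta_i=0$, and
\begin{equation}\label{eq:sum}
\sum_i\bigl(\lambda_i+h_i+\abs{q_i-q_{i-1}}+d_H(C_i,C_{i-1})\bigr)<+\infty .
\end{equation}
Put $z_i=(s_i,p_i)=\sum_{j\leq i}\lambda_j\nu_j$. Suppose that there are numbers $\kappa_i$ and $c_i>0$ with
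\begin{gather}
c_{i+1}=c_i\,\frac{1+\kappa_i\beta_i\beta_{i+1}}{1+\kappa_i\beta_i^2},\label{eq:rec}\\
2^{10}c_{i-1}\leq\min\{h_i,\lambda_i\},\qquad w''=\kappa_i\ \text{ on }[s_i,s_i+c_i].\label{eq:small}
\end{gather}
Then \eqref{eq:shape} has two distinct Lipschitz solutions, for a Lipschitz load $\ell$ and a set $C(t)$ that is $1$-Lipschitz for $d_H$. For $t>0$, the set $C(t)$ is a convex combination of two of the $C_i$.
\end{lemma}

We group the pushes into \emph{stages} $k\geq k_0$, performed in order of decreasing $k$. The integer $k_0$ is taken large enough for all the estimates below. Put
\[
r_k=2^{-2^k},\qquad\eta_k=\omega(r_k)/8 .
\]
Then $r_{k+1}=r_k^2$ and $\eta_k\to0$. The ratio $\omega(r)/r$ is non-increasing, and it is unbounded because $\omega$ is not an Osgood modulus. Hence $\eta_k/r_k\to+\infty$.

In cases (a) and (b) let $I_k=[\frac12,1]$. In case (c) let $I_k=[\frac12+2^{-k},\frac12+\frac32\,2^{-k}]$. Denote the length of $I_k$ by $\theta_k$, and divide $I_k$ by points $b_0<\dots<b_M$ into $M=1/r_k$ parts of length $\Delta_k=\theta_kr_k$. A \emph{cycle} of stage $k$ consists of $2M$ pushes, whose pairs $(\beta_i,\kappa_i)$ are, in this order,
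\[
(b_0,1+\eta_k),\ \dots,\ (b_{M-1},1+\eta_k),\ (b_M,1),\ (b_{M-1},1),\ \dots,\ (b_1,1).
\]
Stage $k$ consists of
\[
N_k=1+\bigl\lceil250\cdot2^k/(\theta_k\eta_k)\bigr\rceil
\]
cycles, followed in case (b) by one push with $(\beta_i,\kappa_i)=(0,1)$. In stage $k$ we set $h_i=r_k^5$. We set $\lambda_i=r_k$ for the slopes $b_0$ and $b_M$, which are the only pushes with $\kappa_i\neq\kappa_{i-1}$, and $\lambda_i=r_k^2$ for the others.

\emph{Step 1: the convex sets.} In stage $k$, a push with slope $\beta$ uses
\[
\nu_{k,\beta}=(\beta,f^k),\qquad q_{k,\beta}=\bigl(\varphi_k'(\beta),\,(\varphi_k(\beta)-\beta\varphi_k'(\beta))f^k\bigr).
\]
Here $f^k=1$ in cases (a) and (c), and $f^k=(\cos2^{-k},\sin2^{-k})$ in case (b). In cases (a) and (b), $\varphi_k(\beta)=1+r_k\beta^2/2$. In case (c), all the $\varphi_k$ equal one convex $C^{1,1}$ function $\varphi$, with $\varphi(\frac12)=1$, $\varphi'(\frac12)=0$, and $\varphi''=r_j$ on $(\frac12+\frac34\,2^{-j},\frac12+\frac32\,2^{-j})$ for every $j\geq2$. Note that $q_{k,\beta}\cdot\nu_{k,\beta}=\varphi_k(\beta)\geq1$. Let
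\[
C_i=\bigl\{\zeta:\abs\zeta\leq2,\ \ \abs{\zeta\cdot\nu_{j,\beta'}}\leq\varphi_j(\beta')\ \text{for all }(j,\beta')\bigr\}.
\]
In cases (b) and (c) the pair $(j,\beta')$ runs over all pushes, so $C_i$ does not depend on $i$. In case (a) it runs over the pushes of the stage containing $i$. These sets are symmetric and contain the ball of radius $\frac12$.

To check \eqref{eq:flat} at $q_{k,\beta}$, we estimate the slack $\Sigma=\varphi_j(\beta')-q_{k,\beta}\cdot\nu_{j,\beta'}$ of each constraint with $(j,\beta')\neq(k,\beta)$. If $j=k$, or in case (c), we have $\abs{\beta'-\beta}\geq\Delta_k$, and $\varphi_k''\geq r_k$ within distance $\Delta_k$ of $\beta$. Therefore
\[
\Sigma=\varphi_k(\beta')-\varphi_k(\beta)-\varphi_k'(\beta)(\beta'-\beta)\geq r_k\Delta_k^2/2 .
\]
In case (b) with $j\neq k$, we have $\Sigma\geq1-f^j\cdot f^k-r_k\geq1-\cos2^{-k-1}-r_k$. Thus always $\Sigma\geq r_k^4>3\sqrt2\,h_i$. For large $k_0$, we also have $\abs\zeta<2$ and $\zeta\cdot\nu_{j,\beta'}>0$ on $B(q_{k,\beta},3h_i)$. This proves \eqref{eq:flat}.

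\emph{Step 2: finite length.} Within a stage, $\abs{q_{k,\beta}-q_{k,\beta'}}\leq\sqrt2\,r_k\abs{\beta-\beta'}$. So each cycle contributes $O(r_k)$ to the sum \eqref{eq:sum}. The passage from stage $k+1$ to stage $k$ contributes $O(2^{-k})$. In case (a) we use here that the set of stage $k$ lies between $C_*$ and $(1+r_k)C_*$, where
\[
C_*=\{\zeta:\abs\zeta\leq2,\ \abs{\zeta\cdot(\beta,1)}\leq1\text{ for }\tfrac12\leq\beta\leq1\}.
\]
Hence \eqref{eq:sum} follows from $\sum N_kr_k<+\infty$, that is, from
\[
\sum_k\frac{2^kr_k}{\theta_k\,\omega(r_k)}<+\infty .
\]
In case (c) the terms are $2\cdot4^kr_k^{1-\alpha}$, which are summable. In cases (a) and (b) we have $\theta_k=\frac12$. Since $r/\omega(r)$ is non-decreasing,
\[
\int_{r_k}^{r_{k-1}}\frac{\mathrm{d}r}{\omega(r)}\geq\frac{r_k}{\omega(r_k)}\log\frac{r_{k-1}}{r_k}=\frac{\log2}2\cdot\frac{2^kr_k}{\omega(r_k)},
\]
and the series converges by the hypothesis on $\omega$.

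\emph{Step 3: the energy.} Let $w''$ equal $\kappa_{i-1}$ on the first half of $[s_{i-1},s_i]$, and pass affinely to $\kappa_i$ on the second half. Let $w''=1$ outside $(0,s_0)$. A push with slope $0$ has $s_i=s_{i-1}$ and $\kappa_i=\kappa_{i-1}$, so it causes no ambiguity. For $i$ in stage $k$, we have $w''=\kappa_i$ on $[s_i,s_i+r_k^2/4]$.

On the interval covered by stage $k$, the function $w''-1$ takes values in $[0,\eta_k]$, has Lipschitz constant at most $4\eta_k/r_k$, and vanishes at both ends. By the concavity of $\omega$, it has modulus of continuity $\omega/2$ on that interval. Therefore $w''$ has modulus $\omega$ on $\R$.

\emph{Step 4: amplification.} The recursion \eqref{eq:rec} determines the positive sequence $c_i$ up to a common factor. From the first push of a cycle to the first push of the next cycle of the same stage, $c_i$ is multiplied by
\[
\Gamma_k=\prod_{j=0}^{M-1}(1+\Delta_kA_j)(1-\Delta_kB_j),\qquad
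A_j=\frac{(1+\eta_k)b_j}{1+(1+\eta_k)b_j^2},\quad B_j=\frac{b_{j+1}}{1+b_{j+1}^2}.
\]
We have $0\leq A_j\leq1$ and $0\leq B_j\leq\frac12$. Since $b/(1+b^2)$ is $1$-Lipschitz,
\[
A_j-B_j\geq\frac{\eta_kb_j}{(1+(1+\eta_k)b_j^2)(1+b_j^2)}-\Delta_k\geq\frac{\eta_k}{12}-\Delta_k .
\]
As $\Delta_k\leq\eta_k/48$, each of the $M$ terms of the product is at least $1+\Delta_k\eta_k/24$. Hence
\[
\Gamma_k\geq e^{\theta_k\eta_k/48},\qquad\Gamma_k^{N_k-1}\geq r_k^{-7}.
\]
Within a cycle, $c_i$ stays between $\frac34$ and $2$ times its first value. From the end of the last cycle of a stage to the beginning of the next stage there are at most two steps, each with ratio at least $\frac12$. So, if $\bar c_k$ is the largest $c_i$ in stage $k$,
\[
\bar c_{k+1}\leq16\,\Gamma_k^{1-N_k}\,\bar c_k\leq r_k^6\,\bar c_k .
\]
We normalize $\bar c_{k_0}=r_{k_0}^6$ and obtain $\bar c_k\leq r_k^6$ for every $k$. Together with Step 3 this gives \eqref{eq:small}, and Lemma \ref{lem:push} concludes the proof.
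\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
Put $\bar q_i=q_i-h_i\nu_i/\abs{\nu_i}$. By \eqref{eq:flat}, the closed ball of radius $h_i$ about $\bar q_i$ lies in $C_i$. To the index $i$ we assign four consecutive phases, each of duration
\[
\lambda_i+h_i+h_{i-1}+\abs{q_i-q_{i-1}}+d_H(C_i,C_{i-1}).
\]
By \eqref{eq:sum}, these phases, in order of increasing $i$, fill a bounded interval $(0,T]$. We prescribe $z$, $\zeta$ and $C$ as follows. All motions are affine in time, and what is not mentioned stays fixed.
\begin{enumerate}
\item The pair $(\zeta,C)$ moves from $(\bar q_{i-1},C_{i-1})$ to $(\bar q_i,C_i)$, while $z=z_{i-1}$.
\item The force $\zeta$ moves from $\bar q_i$ to $q_i$.
\item The state $z$ moves from $z_{i-1}$ to $z_i$.
\item The force $\zeta$ returns to $\bar q_i$.
\end{enumerate}
Define $\ell=\zeta+DW(z)$. All these functions are Lipschitz and extend to $t=0$, and $z$ solves \eqref{eq:shape}.

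The second solution will pass through the points $z_i+\delta_i$, where
\[
\delta_i=\frac{c_i}{1+\kappa_i\beta_i^2}\,(1,-\kappa_i\beta_if_i),\qquad0<\abs{\delta_i}\leq4c_i .
\]
These vectors satisfy
\begin{equation}\label{eq:delta}
\delta_i-\delta_{i-1}\in\R\nu_i,\qquad\bigl(DW(z_i+\delta_i)-DW(z_i)\bigr)\cdot\nu_i=0 .
\end{equation}
Indeed, $\delta_{i-1}$, $\delta_i$ and $\nu_i$ lie in the plane spanned by $(1,0)$ and $(0,f_i)$. By \eqref{eq:rec}, their scalar products with $(1,-\beta_if_i)$ are $c_i$, $c_i$ and $0$, which gives the first relation. The second holds because $w''=\kappa_i$ on $[s_i,s_i+c_i]$.

Fix $i$, and write $z=z_{i-1}+a(t)\nu_i$ during its four phases. We set
\[
\tilde z=z_{i-1}+\delta_{i-1}+\tilde a(t)\nu_i,\qquad\tilde\zeta=\ell-DW(\tilde z),\qquad\delta=\tilde z-z .
\]
Here $\tilde a=0$ in phase 1, and $\tilde a$ is constant in phase 4. In phases 2 and 3, $\tilde a(t)$ is the least non-negative number for which $(\tilde\zeta-q_i)\cdot\nu_i\leq0$. It vanishes at the start of phase 2, because $16\abs{\delta_{i-1}}\leq h_i$. In these two phases $\ell\cdot\nu_i$ increases, and $DW(\tilde z)\cdot\nu_i$ is an increasing function of $\tilde a$ with slope at least $\abs{\nu_i}^2$. Hence $\tilde a$ is non-decreasing and Lipschitz, with $\abs{\dot{\tilde z}}\leq\abs{\dot\ell}$.

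In phases 2 and 3, the number $(\zeta-q_i)\cdot\nu_i$ is non-positive, and it vanishes if $a>0$. The same holds for $\tilde\zeta$ and $\tilde a$. Therefore $(\tilde a-a)(\tilde\zeta-\zeta)\cdot\nu_i\geq0$, which reads $(DW(\tilde z)-DW(z))\cdot(\delta-\delta_{i-1})\leq0$. Since $1\leq w''\leq16$, we deduce
\begin{equation}\label{eq:close}
\abs\delta\leq16\abs{\delta_{i-1}},\qquad\abs{\tilde\zeta-\zeta}\leq256\abs{\delta_{i-1}}\leq h_i .
\end{equation}
By \eqref{eq:flat}, it follows that $\tilde\zeta\in C_i$, and that $\nu_i\in\NN_{C_i}(\tilde\zeta)$ when $\tilde a>0$. So $\tilde z$ solves the inclusion in these two phases.

At the end of phase 3 we have $\tilde a>0$. Otherwise $\lambda_i\leq\abs{\delta-\delta_{i-1}}\leq17\abs{\delta_{i-1}}$, against \eqref{eq:small}. Thus $(DW(z_i+\delta)-DW(z_i))\cdot\nu_i=0$ at that time. By strict convexity only one point of the line $\delta_{i-1}+\R\nu_i$ has this property, so $\delta=\delta_i$ by \eqref{eq:delta}. The pieces of $\tilde z$ therefore join continuously.

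In phase 4, the vector $\tilde\zeta-\zeta$ is constant, orthogonal to $\nu_i$, and of norm at most $h_i$. Hence $\tilde\zeta\in C_i$. In phase 1 it is constant, of norm at most $\min\{h_{i-1},h_i\}$ by \eqref{eq:close} for $i-1$ and $i$. Hence $\tilde\zeta$ moves affinely from a point of $C_{i-1}$ to a point of $C_i$, and lies in $C(t)$.

Finally, $\delta_i\to0$ as $i\to-\infty$, by \eqref{eq:sum} and \eqref{eq:small}. So $\tilde z$ is a Lipschitz solution with $\tilde z(0)=0$, and $\tilde z(T)-z(T)=\delta_0\neq0$.
\end{proof}

\begin{remark}[Scope of the examples]
Setting $\RR(t,\chi(u,v))=\Dsh(t,u)+\abs v$ turns each example into an abstract crawler. It satisfies every hypothesis of \cite[Theorem 4.3]{Gid}, except that its energy is not quadratic. Adding decoupled variables gives examples in all higher dimensions. If $\dim Z=1$, on the other hand, monotonicity gives $(z-\tilde z)(\dot z-\dot{\tilde z})\leq0$ for any two solutions, so the shape is always unique. The only case in which we do not determine the exact threshold is that of time-independent friction with $\dim Z=2$. There, Osgood moduli suffice and H\"older moduli do not.
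\end{remark}

\section{Crawling with Coulomb friction on a line}\label{sec:line}

We now consider rectilinear crawlers. The displacements are real functions on a body $\Omega$, we have $Y=\R$, and $\ker\sigma$ consists of the constants. We write $u^\pm=\max\{\pm u,0\}$.

\subsection{Discrete models}

Let $X=\R^N$ with $N\geq2$, and
\begin{equation}\label{eq:coulomb}
\RR(t,u)=\sum_{i=1}^N\bigl(\mu_+^i(t)u_i^++\mu_-^i(t)u_i^-\bigr),
\end{equation}
where the coefficients are positive and absolutely continuous. Then (R1), (R2) and (K) hold. As in \cite{Gid,CGV}, the relevant condition on the coefficients is that, for almost every $t$,
\begin{equation}\label{eq:generic}
\sum_{i\in J}\mu_-^i(t)\neq\sum_{i\notin J}\mu_+^i(t)\qquad\text{for every }J\subseteq\{1,\dots,N\}.
\end{equation}
Only finitely many faces are now available, so the construction of Theorem \ref{th:sharp}, which uses arbitrarily small angles, is not possible.

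\begin{theorem}\label{th:discrete}
Let $\RR$ be given by \eqref{eq:coulomb}. Assume \textup{(E1), (E2)}, and that $D_zF$ exists and is continuous on $[0,T]\times Z$. Then every admissible initial point has a solution, and its shape is unique. If \eqref{eq:generic} holds for almost every $t$, the solution is unique. Otherwise uniqueness fails, for some initial point, after a suitable absolutely continuous load $-\scal{\ell(t)}z$ is added to the energy.
\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{th:main}. Let $x,\tilde x$ be solutions whose shapes $z,\tilde z$ agree at a time $t_0<T$. It suffices to show that $\delta=z-\tilde z$ vanishes in a right neighbourhood of $t_0$. We give $Z$ the scalar product $(\cdot,\cdot)$ defined by $D_zF(t_0,z(t_0))$, and use it to identify $Z^*$ with $Z$. Let $n_i$ be the unit vector in the direction of $\sigma e_i$, where $e_i$ is the canonical basis, and let $\Phi=F(t,z)-F(t,\tilde z)$. The friction law of each contact point is monotone, so almost everywhere
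\begin{equation}\label{eq:each}
\dot\delta=\sum_iu_in_i,\qquad u_i\,(\Phi,n_i)\leq0\quad\text{for every $i$},
\end{equation}
where $u_i=\abs{\sigma e_i}(\dot x_i-\dot{\tilde x}_i)$.

Let $U$ range over the finitely many subspaces spanned by some of the $n_i$, including $\{0\}$. Let $Q_U$ be the orthogonal projection onto $U^\perp$, and put
\[
g=\min\{\abs{Q_Un_i}:n_i\notin U\}\in(0,1],\qquad\eps_l=(g/8)^{N-1-l}\quad(0\leq l\leq N-1).
\]
By the continuity of $D_zF$, we have $\abs{\Phi-\delta}\leq\eps_0\abs\delta$ for $t$ near $t_0$. We claim that, for these times,
\[
\Lambda(t)=\max_U\ (1+\eps_{\dim U}^2)\,\abs{Q_U\delta(t)}^2
\]
is non-increasing. At almost every time, $\dot\Lambda$ equals the derivative of any term that attains the maximum. So let $U$ attain it, and write $l=\dim U$ and $Q=Q_U$. We must show that $(Q\delta,\dot\delta)\leq0$, and we may assume $\delta\neq0$.

Comparison with the subspace $\{0\}$ gives $\abs\delta^2\leq(1+\eps_l^2)\abs{Q\delta}^2$. Hence $Q\delta\neq0$ and $\abs{\delta-Q\delta}\leq\eps_l\abs{Q\delta}$, and so
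\[
\abs{\Phi-Q\delta}\leq3\eps_l\abs{Q\delta}.
\]
If $n_i\in U$, then $(Q\delta,n_i)=0$. If $n_i\notin U$, we compare with $U'=U+\R n_i$, for which $\abs{Q_{U'}\delta}^2=\abs{Q\delta}^2-(Q\delta,n_i)^2/\abs{Qn_i}^2$. This gives
\[
(Q\delta,n_i)^2\geq g^2\,\frac{\eps_{l+1}^2-\eps_l^2}{1+\eps_{l+1}^2}\,\abs{Q\delta}^2\geq16\,\eps_l^2\abs{Q\delta}^2 .
\]
So $(Q\delta,n_i)$ and $(\Phi,n_i)$ are non-zero and have the same sign. By \eqref{eq:each}, $(Q\delta,\dot\delta)\leq0$. Since $\Lambda(t_0)=0$, the shape is unique.

Let $\mathbf 1_J$ be the indicator vector of $J$, and $\mathbf 1=(1,\dots,1)$. The function $v\mapsto\RR(t,u+v\mathbf1)$ is convex, coercive and piecewise affine. Under \eqref{eq:generic} none of its slopes vanishes, so ($\diamond$) holds and Theorem \ref{th:main}(iii) gives uniqueness.

Conversely, suppose that for some $J$ the sums $P_-=\sum_{i\in J}\mu_-^i$ and $P_+=\sum_{i\notin J}\mu_+^i$ agree on a set $S$ of positive measure. Define
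\[
\xi_i=-\mu_-^i\min\{1,P_+/P_-\}\quad(i\in J),\qquad\xi_i=\mu_+^i\min\{1,P_-/P_+\}\quad(i\notin J).
\]
Then $\xi(t)\in C(t)$ and $\sum_i\xi_i=0$, so $\xi=\sigma^*\zeta$ with $\zeta$ absolutely continuous. Let $x$ and $\tilde x$ start at $0$, be at rest outside $S$, and have velocities $\mathbf1-\mathbf1_J$ and $-\mathbf1_J$ on $S$. They have the same shape $z$, and both are solutions for the load $\ell=\zeta+F(t,z)$.
\end{proof}

\begin{example}[A bounded Hessian is not enough]\label{ex:C11}
Let $\nu'=(\frac12,1)$ and $\nu''=(1,1)$, and let $C=\{\zeta\in\R^2:\abs{\zeta\cdot\nu'}\leq1,\ \abs{\zeta\cdot\nu''}\leq1\}$. We apply Lemma \ref{lem:push} with stages $k\geq k_0$ of two pushes each, again in order of decreasing $k$. In stage $k$ put $r=(20/27)^k$, $\lambda=r$ and $h=r/10$, and use
\[
(\nu,q,\kappa)=\bigl(\nu',(-r,1+\tfrac r2),16\bigr),\qquad\text{then}\qquad(\nu,q,\kappa)=\bigl(\nu'',(r,1-r),1\bigr).
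\]
At each of these points the neighbouring constraint has slack $r/2$, so \eqref{eq:flat} holds for large $k_0$. Condition \eqref{eq:sum} is clear. We define $w''\in[1,16]$ by the rule of Step 3. The ratios in \eqref{eq:rec} are alternately $9/5$ and $3/4$, with product $27/20$. We can thus take $c_i=\eps r$ and $c_i=\frac95\eps r$ for the two pushes, and \eqref{eq:small} holds for small $\eps>0$. We obtain two solutions of \eqref{eq:shape}.

Now take three contact points, with constant coefficients $\mu_\pm^1=\mu_\pm^2=1$ and $\mu_\pm^3=3$, and the shape coordinates $\sigma x=(x_1-x_3)\nu'+(x_2-x_3)\nu''$. The forces on the three points are $\zeta\cdot\nu'$, $\zeta\cdot\nu''$ and $-\zeta\cdot(\nu'+\nu'')$. The last has modulus at most $2$, so both shapes give solutions of \eqref{eq:RIS} with $x_3\equiv0$. This crawler satisfies \eqref{eq:generic} and has a uniformly convex $C^{1,1}$ shape energy, but its motion is not unique.
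\end{example}

\subsection{Networks of springs and continuous rods}

The energy of Example \ref{ex:C11} couples three points at once. For pairwise couplings, and for their continuous analogue, no Hessian is needed. We consider two classes of bodies.

In the first, $\Omega$ is the vertex set of a finite connected graph with edge set $G$, and $X=\R^\Omega$. In the second, $\Omega$ is a compact interval and $X=W^{1,2}(\Omega)$. The respective energies are
\begin{equation}\label{eq:springs}
\EE(t,x)=\sum_{(i,j)\in G}W_{ij}(t,x_j-x_i),\qquad\EE(t,x)=\int_\Omega W(t,a,x'(a))\dd a .
\end{equation}
The potentials are $C^1$ and strictly convex in their last variable $e$. In the continuous case we also ask that $W$ be measurable in $a$, that $W(t,\cdot,0)$ be integrable, and that $\abs{\partial_eW(t,a,e)}\leq g_t(a)+L_t\abs e$, with $g_t\in L^2(\Omega)$ and $L_t\geq0$. This makes $\EE(t,\cdot)$ differentiable. Friction is described by finite non-negative measures $\mu_\pm^t$ on $\Omega$:
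\begin{equation}\label{eq:measures}
\RR(t,u)=\int_\Omega u^+\dd\mu_+^t+\int_\Omega u^-\dd\mu_-^t .
\end{equation}
The next theorem requires neither uniform convexity nor regularity of the data in time.

\begin{theorem}\label{th:comparison}
Let $x,\tilde x$ be two solutions for \eqref{eq:springs} and \eqref{eq:measures}, and put
\[
\overline M(t)=\max_\Omega\,(x(t)-\tilde x(t)),\qquad\underline M(t)=\min_\Omega\,(x(t)-\tilde x(t)).
\]
Then $\overline M-\underline M$ is non-increasing, so the initial point determines the shape. If \textup{($\diamond$)} holds, then $\overline M$ is non-increasing and $\underline M$ is non-decreasing. In that case the evolution preserves order, does not increase distances in the uniform norm, and is unique.
\end{theorem}

\begin{proof}
Put $\delta=x-\tilde x$. Since $X$ embeds in $C(\Omega)$, the functions $\overline M$ and $\underline M$ are absolutely continuous. Fix $t\in(0,T)$ at which they are differentiable and at which $x,\tilde x$ are differentiable and satisfy \eqref{eq:RIS}. If $a$ is a maximum point of $\delta(t)$, then $\overline M-\delta(\cdot)(a)$ is non-negative and vanishes at $t$. So $\overline M'(t)=\dot\delta(t)(a)$.

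Suppose that $\delta(t)$ is not constant and that $\overline M'(t)>0$. By compactness we can choose $b\in(\underline M(t),\overline M(t))$ such that $\dot\delta(t)\geq\overline M'(t)/2$ on the set $\{\delta(t)\geq b\}$. The function $\psi=(\delta(t)-b)^+$ belongs to $X$ and is not constant. For small $\eps>0$ we have $0\leq\eps\psi\leq(\dot x-\dot{\tilde x})^+$. The convexity of $u\mapsto u^\pm$, applied at each point, gives
\[
\RR(t,\dot x-\eps\psi)+\RR(t,\dot{\tilde x}+\eps\psi)\leq\RR(t,\dot x)+\RR(t,\dot{\tilde x}).
\]
Combining this with the two subdifferential inequalities given by \eqref{eq:RIS}, we get
\begin{equation}\label{eq:Tmon}
\scal{D_x\EE(t,x)-D_x\EE(t,\tilde x)}\psi\leq0 .
\end{equation}
In the continuous case the left-hand side equals
\[
\int_{\{\delta>b\}}\bigl(\partial_eW(t,a,x')-\partial_eW(t,a,\tilde x')\bigr)(x'-\tilde x')\dd a ,
\]
which is positive by strict convexity, since $\psi'\not\equiv0$. In the discrete case, $\psi_j-\psi_i$ is zero or has the sign of $\delta_j-\delta_i$. So every edge with $\psi_j\neq\psi_i$ gives a positive contribution, and such an edge exists because the graph is connected. In both cases we contradict \eqref{eq:Tmon}.

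Hence $\overline M'\leq0$, and by symmetry $\underline M'\geq0$, at almost every time at which $\delta$ is not constant. At the other times $\overline M-\underline M$ takes its minimum value $0$, so its derivative vanishes. This proves the first assertion.

Almost everywhere on the set of times where $\sigma\delta=0$, we also have $\sigma\dot\delta=0$. By \eqref{eq:two}, both $\dot x$ and $\dot{\tilde x}$ then minimize $\RR(t,\cdot)$ among the velocities with that rate of shape change. Under ($\diamond$) they coincide, so $\overline M'=\underline M'=0$ at these times.
\end{proof}

For \eqref{eq:measures}, the set $C(t)$ is a bounded set of measures. Since $X$ embeds compactly in $C(\Omega)$, condition (K) holds. Conditions (R1) and (R2) hold if the measures $\mu_\pm^t$ are non-zero and depend on $t$ absolutely continuously in the total variation norm.

\begin{corollary}\label{cor:velocity}
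Suppose that the model \eqref{eq:springs}--\eqref{eq:measures} satisfies \textup{(E1), (E2), (R1), (R2)} and \textup{($\diamond$)}. Then every admissible initial point has exactly one solution. If moreover the data are $T$-periodic, there is a number $\bar v$ such that every solution on $[0,+\infty)$ satisfies
\[
\sup_{t\geq0}\,\norm{x(t)-\bar vt}_\infty<+\infty .
\]
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{th:main} and \ref{th:comparison}. For the second we use the classical argument for rotation numbers. Fix a solution $x$, and let $\overline M_n$ and $\underline M_n$ be the maximum and the minimum of $x(nT)-x(0)$. Since $x(\cdot+nT)$ is also a solution, Theorem \ref{th:comparison} gives
\[
\overline M_{n+k}\leq\overline M_n+\overline M_k,\qquad\underline M_{n+k}\geq\underline M_n+\underline M_k .
\]
The set $C(0)$ is bounded, so by (E1) the shapes $\sigma x(nT)$ are bounded. Hence $\overline M_n-\underline M_n\leq c$. By Fekete's lemma, $\inf_n\overline M_n/n=\sup_n\underline M_n/n$. Call this number $\bar vT$. Then $\norm{x(nT)-x(0)-n\bar vT}_\infty\leq c$, and by Theorem \ref{th:comparison} also $\norm{x(nT+t)-x(t)-n\bar vT}_\infty\leq c$ for $t\in[0,T]$. This proves the bound for $x$. Every other solution stays at a bounded distance from $x$, again by Theorem \ref{th:comparison}.
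\end{proof}

\end{document}
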